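# The φ⁴₁ measure at every diverging length: large deviations and the sharp threshold for the dilute-interface formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertini, Buttà and Di Gesù studied the φ⁴₁ measure at inverse temperature β on an interval of length ℓ. They proved a large deviation principle for ℓ ≫ β and a sharp formula for the probability of n interfaces for ℓ ≫ β². We prove the large deviation principle with no lower bound on the rate at which ℓ diverges. We prove the sharp formula for ℓ ≫ log β, show that this is optimal, and find the exact constant in the interface separation at which it breaks down. Both results hold for general symmetric double wells and also for Dirichlet boundary conditions ±1. They follow from an exact formula for the joint law of the interfaces, which also gives a Poisson approximation in total variation up to almost the square of the correlation length.

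## 1. Introduction and results

### 1.1 Setting

Let $W\in C^\infty(\mathbb R)$ be even and nonnegative, with zero set $\{\pm1\}$, with $W''(1)=\omega^2>0$, and with $\liminf_{|x|\to\infty}W(x)/x^2>0$. The kink $u$ solves $\dot u=\sqrt{2W(u)}$, $u(0)=0$, and satisfies $1-u(t)\sim Ae^{-\omega t}$ for some $A>0$. Put
$$C_W=\int_{-1}^1\sqrt{2W},\qquad K=2\omega A^2,\qquad t_*=\omega^{-1}\log\beta .$$
Let $E_0<E_1<\cdots$ be the eigenvalues of $H=-\frac1{2\beta}\partial_x^2+\beta W$, and let $\psi_0$ be its normalized positive ground state. Set $\gamma=E_1-E_0$ and $\bar\ell=2/\gamma$. The classical splitting formula [Ha], rederived in Section 4, is
$$\gamma\sim\omega\sqrt{2K\beta/\pi}\;e^{-\beta C_W}.\tag{1.1}$$
For $W=\frac12(x^2-1)^2$ we have $\omega=2$, $K=16$, $C_W=4/3$, and $\bar\ell$ is asymptotic to the length $\bar\ell$ of [BBD].

Let $\mathbb W_\ell^{x,y}$ be the bridge measure of Brownian motion with generator $\frac1{2\beta}\partial_x^2$, with total mass equal to the heat kernel. Define the probability measure
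$$\mu(dX)=\frac1Z\iint \mathsf v(dx)\,\mathsf v(dy)\;e^{-\int_0^\ell(\beta W(X_t)-E_0)dt}\;\mathbb W^{x,y}_\ell(dX).$$

- In the *free case*, $\mathsf v$ is Lebesgue measure, and $\mu=\mu^{\rm f}$ is the measure of [BBD].
- In the *pinned case*, $\mathsf v=\delta_{-1}+\delta_1$. Conditioning $\mu$ on $X_0=a$, $X_\ell=b$ gives the Dirichlet measure $\mu^{a,b}$, for $a,b\in\{\pm1\}$.

Write $\mu^\sharp$ for $\mu^{\rm f}$ or $\mu^{a,b}$. Put $n_0=1$ for $\mu^{a,b}$ with $a\ne b$, and $n_0=0$ otherwise.

Fix $p\in[1,\infty)$ and let $\bar p=\max(p,2)$. We identify $X$ with $s\mapsto X_{\ell s}$ in $L^p(0,1)$, so that $\|X\|_p^p=\ell^{-1}\int_0^\ell|X_t|^pdt$. A *profile* is a $\{\pm1\}$-valued function with finitely many jumps. Let $\mathcal M_n$ be the set of profiles with $n$ jumps; its closure consists of those with at most $n$ jumps. The $n$-interface event of [BBD] is
$$\mathcal E_n=\{\operatorname{dist}_p(X,\mathcal M_n)<\rho_2,\ \operatorname{dist}_p(X,\mathcal M_{n-1})\ge\rho_1\}.$$

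All limits are as $\beta\to\infty$, and $\ell,\rho_1,\rho_2$ depend on $\beta$. Inequalities are asserted for large $\beta$. Constants $c,C>0$ depend only on $W$ and on parameters held fixed.

### 1.2 Previous results

For the quartic potential and free boundary conditions, Bertini, Buttà and Di Gesù [BBD, Theorems 2.1–2.3] proved:

- **(A)** a large deviation principle in $L^p$, if $\ell/\beta\to\infty$ and $\beta^{-1}\log\ell\to\alpha<C_W$;
- **(B)** $\mu^{\rm f}(\mathcal E_n)\sim(\ell/\bar\ell)^n/n!$, if $\beta^2\ll\ell\ll\bar\ell$, $\rho_1\to0$ and $\rho_1,\rho_2\gg\beta^{-1/\bar p}$;
- **(C)** weak convergence, on the scale $\bar\ell$, to a two-state Markov chain.

They expected (A) for every $\ell\to\infty$ and (B) for any power-law growth. They also noted that their proof of (B) does not apply to Dirichlet conditions.

For $\mu^{-1,1}$, Otto, Weber and Westdickenberg [OWW] found the probability of extra transition layers up to factors $e^{o(\beta)}$, for $1\ll\ell\le e^{\alpha\beta}$ with $\alpha<C_W$. Bertini, Brassesco and Buttà [BBB] found the law of the single forced interface at a critical logarithmic length. More recently, Shapiro [Sh] proved a Poisson limit for the number of passages in symmetric double wells on $\mathbb R^d$, when $\ell$ is a fixed multiple of $\bar\ell$. Seong, Shen and Sosoe [SSS] described typical multi-soliton configurations of the sine-Gordon measure at polynomial lengths. I know of no earlier improvement of the ranges in (A) or (B).

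### 1.3 New results

For a profile $m$, let $J(m)$ be its number of jumps. For $\mu^{a,b}$, add $1_{m(0+)\ne a}+1_{m(1-)\ne b}$ to this number. Put $J=\infty$ on the rest of $L^p$.

**Theorem 1 (large deviations).** *Let $\ell\to\infty$ and $\beta^{-1}\log\ell\to\alpha\in[0,C_W)$. Then $\mu^\sharp$ satisfies the large deviation principle in $L^p(0,1)$ with speed $\beta$ and good rate function $(C_W-\alpha)(J-n_0)$.*

Call a radius $\rho$ *admissible* if $\beta\rho^2\to\infty$ and $\ell\rho^{\bar p}\to\infty$. The minimal spacing of jumps imposed by $\mathcal E_n$ is
$$r=\ell(\rho_1/2)^p .$$
Put $\vartheta_1=\frac12$, and $\vartheta_n=1$ for $n\ge2$.

**Theorem 2 (sharp asymptotics and their threshold).** *Let $1\ll\ell\ll\bar\ell$. Let $\rho_1,\rho_2$ be admissible, with $\rho_1\to0$ and $r/t_*\to\vartheta\in[0,\infty]$. Fix $n\ge1$; for $\mu^{a,b}$ assume $n\ge2$ and $n\equiv n_0\pmod 2$. Define $\mathcal R_n$ by*
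$$\mu^\sharp(\mathcal E_n)=\mathcal R_n\,\frac{(\ell/\bar\ell)^{\,n-n_0}}{n!}.$$

*(i) If $\vartheta>\vartheta_n$, then $\mathcal R_n\to1$.*

*(ii) If $\vartheta<\vartheta_n$, then $\mathcal R_n=\exp\big(\beta^{\,1-\vartheta/\vartheta_n+o(1)}\big)$.*

The hypotheses of (B) imply admissibility and $\vartheta=\infty$. Theorem 2 goes beyond (B) as follows.

- **The optimal length is $\ell\gg\log\beta$.** In that range the formula holds whenever the radii tend to zero slowly enough. If $\ell=O(\log\beta)$, then $\vartheta=0$, and it fails for all admissible radii with $\rho_1\to0$.
- **For small powers of $\beta$, the radii must be adapted to $\ell$.** Let $p\ge2$ and keep the conditions on the radii in (B). Then $\ell\gg\beta^2$ can be replaced by $\liminf\ell/(\beta\log\beta)>0$, and by nothing weaker. Indeed, if $1\ll\ell\ll\beta\log\beta$, choose $\rho_1=\rho_2$ with $\max(1,\ell/\beta)\ll r\ll\min(\ell,\log\beta)$ and apply (ii).

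We do not treat $\mathcal E_n$ at $\vartheta=\vartheta_n$. The next theorem does describe the interfaces themselves in this critical window.

A *domain* is a connected component of $\{t\in[0,\ell]:X_t\ne0\}$. Given a cutoff $T$, a domain is *long* if its length exceeds $T$. It is *principal* if it is long or contains $0$ or $\ell$. Let $L_0,\dots,L_N$ be the lengths of the principal domains, in order. The $N$ intervals between them are the *walls*, with widths $S_1,\dots,S_N$.

By reflection symmetry, under $\mu$ and given $|X|$, the signs of the domains are independent and uniform. Let $\sigma$ be the profile that equals $\operatorname{sign}X$ on principal domains and, on each wall, takes the sign of the next principal domain. Put $\varsigma=1$ in the free case and $\varsigma=-1$ in the pinned case.

**Theorem 3 (law of the walls).** *Let $\ell\to\infty$, with no upper bound, and let $T\to\infty$ with $T\le\log^2\beta$. Then $\mu(N=0)\sim e^{-\gamma\ell}$. There are positive functions $g,h$ and a measure $Q$ on $(0,\infty)$, and a number $\hat Z\to1$, such that for every $m\ge1$,*
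$$\mu(N=m,\,L\in dt,\,S\in ds)=\frac{\gamma^m}{\hat Z}e^{-\gamma\sum_{i=0}^m t_i}\,g(t_0)\,h(t_1)\cdots h(t_{m-1})\,g(t_m)\prod_{i=0}^{m-1}dt_i\prod_{i=1}^mQ(ds_i)\tag{1.2}$$
*on the set where $\sum t_i+\sum s_i=\ell$, $t_0,t_m>0$ and $t_1,\dots,t_{m-1}>T$. With $z_\beta=\beta C_W/(4T)$,*
$$\int Q(ds)\to1,\qquad\int e^{z_\beta s}Q(ds)\to1 .\tag{1.3}$$
*Uniformly on sets of $t$ where the respective exponent is bounded,*
$$h(t)\sim\exp\big(K\beta e^{-\omega t}\big),\qquad g(t)\sim\exp\big(\tfrac12\varsigma K\beta e^{-2\omega t}\big).\tag{1.4}$$

**Theorem 4 (Poisson approximation in total variation).** *Take free boundary conditions, $\ell\to\infty$ and $T=t_*$. Let $\mathcal I$ be $[0,\ell]$ or a subinterval of $[\beta,\ell-\beta]$, with $|\mathcal I|=o(\bar\ell^{\,2}/\log\beta)$. Then the total variation distance between the law of $\sigma|_{\mathcal I}$ and that of the stationary two-state chain with flip rate $1/\bar\ell$ tends to zero. With probability tending to one, all walls meeting $\mathcal I$ have width at most $4t_*$.*

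**Origin of the ideas.** Exponential interaction between kinks is well known in deterministic dynamics [CP] and in instanton calculus [Bo]. The boundary repulsion of a single interface is the effect found in [BBB]. The view of the interaction as a sum over excited one-well states appears in the physics literature, for example in [AGSU, Appendix A.1]. Reflections at zeros are used in [OWW], the half-line Dirichlet problem in [BBD], and a renewal structure for the Kac–Ising model in [CMP]. We combine Itô's excursion theory with a tunnelling bound that is uniform over the whole spectrum.

## 2. The half-line spectrum

Let $\phi_k$, $k\ge0$, be the normalized eigenfunctions of $H$ on $(0,\infty)$ with a Dirichlet condition at $0$. Their eigenvalues are $\lambda_k=E_{2k+1}$. The Neumann eigenvalues are $E_{2k}$.

The harmonic approximation [Si, Theorem 1.1] states that $E_{2k}$ and $E_{2k+1}$ tend to $\omega(k+\frac12)$ for each fixed $k$. Let
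$$e_k(y)=(\omega/\pi)^{1/4}(2^kk!)^{-1/2}H_k(\sqrt\omega\,y)\,e^{-\omega y^2/2}$$
be the Hermite functions. A smooth cutoff of $\beta^{1/4}e_k(\sqrt\beta(1-x))$ is a quasimode with error $O(\beta^{-1/2})$. The limiting Dirichlet eigenvalues are distinct. Hence, for fixed $k$ and a suitable choice of sign,
$$\lambda_k=\omega(k+\tfrac12)+O(\beta^{-1/2}),\qquad\beta^{-1/4}\phi_k(1-y/\sqrt\beta)\to e_k(y)\quad\text{in }L^2.\tag{2.1}$$

We have $\frac1{2\beta}\int\phi_k'^2+\beta\int W\phi_k^2=\lambda_k$, and $W\ge c(x-1)^2$ on $(0,\infty)$. So the convergence in (2.1) also holds in $L^1$ and locally uniformly. By min–max and Cauchy–Schwarz, the same facts give, for all $k$,
$$\lambda_k\ge c(k+1),\qquad\|\phi_k\|_{L^1}\le C\beta^{-1/4}\lambda_k^{1/2},\qquad\|\phi_k\|_{L^\infty}\le C\beta^{1/4}\lambda_k^{1/2}.$$
Also $\lambda_k-\lambda_0\ge c\lambda_k$ for $k\ge1$.

Put $v_k=\int_{(0,\infty)}\phi_k\,d\mathsf v$. Then $v_0\asymp\beta^{-\varsigma/4}$. Using the values of $e_k(0)$ and $\int e_k$, we obtain
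$$|v_k|\le C\lambda_k^{1/2}v_0,\qquad\frac{v_{2j+1}}{v_0}\to0,\qquad\frac{v_{2j}}{v_0}\to\varsigma^j\frac{\sqrt{(2j)!}}{2^jj!}.\tag{2.2}$$
All these statements hold equally for the Neumann problem.

By the Feynman–Kac formula, $Z\mu(N=0)=2\sum_kv_k^2e^{-\ell(\lambda_k-E_0)}$, and $Z$ is the corresponding Neumann sum. Therefore, whenever $\ell\to\infty$,
$$\hat Z:=Z/(2v_0^2)\to1,\qquad\mu(N=0)\sim e^{-\gamma\ell}.\tag{2.3}$$

The key quantities are the fluxes $\alpha_k=\phi_k'(0)/(2\beta)$.

**Lemma 5.** *There is $C_1$ such that, for all large $\beta$ and all $k\ge0$,*
$$\alpha_k^2\le e^{-\beta C_W}\big[C_1(1+\beta/\lambda_k)\big]^{\lambda_k/\omega}.\tag{2.4}$$
*For fixed $k$, $\alpha_k$ is eventually positive and*
$$\alpha_k^2\sim\omega\sqrt{W(0)/\pi}\;\frac{(K\beta)^{k+1/2}}{k!}\,e^{-\beta C_W}.\tag{2.5}$$

*Proof.* We use the Liouville–Green theorem [Ol, Chapter 6, Theorem 2.1]. Let $F>0$ be $C^2$ on $[0,x]$, and put $\Phi(s)=\int_0^s\sqrt F$ and $\mathcal V=\int_0^x|F^{-1/4}(F^{-1/4})''|$. The theorem says that $\phi''=F\phi$ has solutions $F^{-1/4}e^{\pm\Phi}(1+\epsilon_\pm)$ in which $|\epsilon_\pm|$ and $\frac12F^{-1/2}|\epsilon_\pm'|$ are at most $e^{\mathcal V/2}-1$. For small $\mathcal V$, their Wronskian has modulus $2+O(\mathcal V)$.

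Take $\lambda=\lambda_k$ and $F=2\beta(\beta W-\lambda)$. Let $x=1-y/\sqrt\beta$ with $\Lambda\sqrt\lambda\le y\le\sqrt\beta/2$, where $\Lambda$ is a large constant. On $[0,x]$ we have $\beta W\ge2\lambda$, and hence
$$F(s)\asymp\beta^2(1-s)^2,\qquad|F'(s)|\le C\beta^2(1-s),\qquad|F''(s)|\le C\beta^2 .$$
Thus $\mathcal V\le Cy^{-2}$ and $\Phi(x)\ge c\beta$. Since $\phi_k(0)=0$, it follows that
$$\phi_k(x)=\beta\alpha_k\,(F(0)F(x))^{-1/4}e^{\Phi(x)}\big(1+O(y^{-2})\big).\tag{2.6}$$

Let $U(x)=\int_x^1\sqrt{2W}$. We have
$$\sqrt F=\beta\sqrt{2W}-\frac\lambda{\sqrt{2W}}+O\Big(\frac{\lambda^2}{\beta W^{3/2}}\Big),\qquad\int_0^x\frac{ds}{\sqrt{2W}}=\frac1\omega\log\frac A{1-x}+O(1-x).$$
Consequently
$$\Phi(x)=\frac{\beta C_W}2-\beta U(x)-\frac\lambda\omega\log\frac{A\sqrt\beta}y+O\Big(\frac{\lambda^2}{y^2}+\frac{\lambda y}{\sqrt\beta}\Big).\tag{2.7}$$
The errors in (2.6) and (2.7) are uniform in $k$.

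Suppose first that $\lambda\le\beta/(16\Lambda^2)$. For $y\in[\Lambda\sqrt\lambda,2\Lambda\sqrt\lambda]$, these formulas give
$$\phi_k(x)^2\ge c\,\alpha_k^2\sqrt{\beta/\lambda}\;e^{\beta C_W-C\lambda}(\beta/\lambda)^{-\lambda/\omega}.$$
The corresponding $x$-interval has length $\Lambda\sqrt{\lambda/\beta}$. Since $\int\phi_k^2=1$ and $\lambda\ge c$, we get (2.4).

Suppose instead that $\lambda>\beta/(16\Lambda^2)$. The inequality $|\phi_k'(0)|\le C(\|\phi_k\|_{L^2(0,1)}+\|\phi_k''\|_{L^2(0,1)})$ gives $|\alpha_k|\le C\lambda$. Then $\alpha_k^2e^{\beta C_W}\le e^{C\lambda}$, and (2.4) holds again.

Finally, fix $k$ and a large $y$, and let $\beta\to\infty$. Inserting (2.1) and (2.7) into (2.6) gives
$$e_k(y)=\alpha_k\,(2W(0)\omega^2)^{-1/4}e^{\beta C_W/2}(A\sqrt\beta)^{-k-1/2}\,y^ke^{-\omega y^2/2}\big(1+O_k(y^{-2})+o(1)\big).$$
On the other hand,
$$e_k(y)=(\omega/\pi)^{1/4}(2\omega)^{k/2}(k!)^{-1/2}\,y^ke^{-\omega y^2/2}\big(1+O_k(y^{-2})\big).$$
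Comparing the two and then letting $y\to\infty$ proves (2.5). ∎

## 3. The weights of the domains

We use the following standard facts from Brownian excursion theory [RY, Chapter XII]. They are scaled to the generator $\frac1{2\beta}\partial_x^2$, with local time normalized as occupation density.

- The hitting time of $0$ from $x>0$ has density $f_t(x)=x\sqrt{\beta/(2\pi t^3)}\,e^{-\beta x^2/(2t)}$. Given this time, the reversed path is a three-dimensional Bessel bridge from $0$ to $x$.
- The excursions from $0$ form a Poisson process in local time. Their intensity measure is Markovian, with entrance density $f_t(|x|)$ and lifetime density $\nu_0(t)=(2\pi\beta t^3)^{-1/2}$. Given its lifetime, the modulus of an excursion is a three-dimensional Bessel bridge from $0$ to $0$.
- If $\mathbb P^{\tau_l}$ is the law of the motion started at $0$ and stopped at inverse local time $l$, then
$$\int_0^\infty\mathbb W_s^{0,0}\,ds=\int_0^\infty\mathbb P^{\tau_l}\,dl.\tag{3.1}$$

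Let $\xi$ be $\beta^{-1/2}$ times a standard Brownian bridge in $\mathbb R^3$ from $0$ to $0$ on $[0,t]$, and let $\mathbf e$ be a unit vector. With the Feynman–Kac weight included, the two densities become
$$q_t(x)=e^{E_0t}f_t(x)\,\mathbb E\,e^{-\beta\int_0^tW(|\frac stx\mathbf e+\xi_s|)ds},\qquad\nu(t)=e^{E_0t}\nu_0(t)\,\mathbb E\,e^{-\beta\int_0^tW(|\xi_s|)ds}.\tag{3.2}$$

By the Markov property, $q_t$ evolves under the Dirichlet semigroup of $H-E_0$, and $\nu(t)=2\int_0^\infty q_{t/2}^2$. As $t\downarrow0$ we have $\langle q_t,\phi_k\rangle\to\alpha_k$, because $\int_0^\infty xf_t(x)\,dx=1/(2\beta)$. Hence
$$q_t=\sum_k\alpha_ke^{-t(\lambda_k-E_0)}\phi_k .$$
Define $h$ and $g$ by
$$\nu(t)=2\alpha_0^2e^{-\gamma t}h(t),\qquad B(t):=\int q_t(|x|)\,\mathsf v(dx)=2\alpha_0v_0e^{-\gamma t}g(t).\tag{3.3}$$
Then
$$h(t)=\sum_k\frac{\alpha_k^2}{\alpha_0^2}e^{-t(\lambda_k-\lambda_0)}\ge1,\qquad g(t)=\sum_k\frac{\alpha_kv_k}{\alpha_0v_0}e^{-t(\lambda_k-\lambda_0)}.\tag{3.4}$$

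**Lemma 6.** *The asymptotics (1.4) hold. Moreover, there is a constant $T_0\ge2$ with the following properties.*

*(a) For $t\ge T_0$,*
$$h(t)\le C\exp(C\beta e^{-\omega t}),\qquad g(t)\le C\exp(C\beta e^{-2\omega t}),$$
*and both are at most $Ce^{\beta C_W/4}$. For $t\ge t_*$, $h(t)-1\le Ce^{-c(t-t_*)}$.*

*(b) For $t\le T_0$,*
$$\nu(t)\le C\nu_0(t)e^{-c\beta t},\qquad|1-\nu(t)/\nu_0(t)|\le C\min(1,\beta t),\qquad g(t)\le Ce^{\beta C_W/2}t^{-1/2}.$$

*(c) For $t\ge2$,*
$$h(t)\ge\beta^{-C}\exp(c\beta e^{-\omega t}),\qquad g(t)\ge\begin{cases}\beta^{-C}\exp(c\beta e^{-2\omega t})&\text{(free)},\\ \beta^{-C}\exp(-C\beta e^{-2\omega t})&\text{(pinned)}.\end{cases}$$

*(d) In the pinned case, $g(t)\le C$ for all $t>0$.*

*Proof.* **(a) and (1.4).** Let $h_k,g_k$ be the terms of the series (3.4), and put $w=\beta e^{-\omega t}$. Choose $T_0$ with $C_1e^{-\omega T_0}\le e^{-\omega}$. For $T_0\le t\le t_*$ we have $w\ge1$, so (2.1) and (2.5) give $\alpha_0^2e^{-t\lambda_0}\ge ce^{-\beta C_W}$. By (2.4),
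$$h_k(t)\le C\big[e^{-\omega}+C_1w/\lambda_k\big]^{\lambda_k/\omega}\le Ce^{-\lambda_k}e^{Cw}.$$
For $t\ge t_*$ it follows that $h_k(t)\le Ce^{-\lambda_k}e^{-(\lambda_k-\lambda_0)(t-t_*)}$. By (2.2), $|g_k(t)|\le C\lambda_k^{1/2}h_k(2t)^{1/2}$. Summing over $k$, and enlarging $T_0$ if necessary, proves (a).

For fixed $k$, (2.1) and (2.5) show that $h_k(t)-(Kw)^k/k!\to0$, uniformly for bounded $w$. Similarly, by (2.2), uniformly for bounded $\beta e^{-2\omega t}$,
$$g_{2j+1}(t)\to0,\qquad g_{2j}(t)-\frac1{j!}\big(\tfrac12\varsigma K\beta e^{-2\omega t}\big)^j\to0 .$$
The bounds above dominate both series, so (1.4) follows.

**(b)** On $\{\sup|\xi|\le\frac12\}$ we have $c\le W(|\xi|)\le C$. The complement has probability at most $Ce^{-c\beta/t}$. This gives the first two bounds. For the third, $q_t\le Cf_t$ gives $B(t)\le C(\beta t)^{-1/2}$ in both cases, while $\alpha_0v_0\ge ce^{-\beta C_W/2}$.

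**(c)** For $t\ge t_*$ the bounds follow from (1.4). Let $1\le t\le t_*$, and let $\varphi\in H^1(0,t)$ take values in $[0,2]$, with $\varphi(0)=0$ and $\varphi(t)=x\ge u(1)$.

In (3.2), make the Cameron–Martin shift by $(\varphi(s)-sx/t)\mathbf e$. Restrict to the symmetric event $\{\sup|\xi|\le\beta^{-1/2}\}$, whose probability is at least $e^{-Ct}$, and apply Jensen's inequality conditionally on it. The terms linear in $\xi$ have mean zero. Since $W$ is even, $W(|\cdot|)$ is $C^2$ on $\mathbb R^3$, so the Taylor remainder contributes at most $Ct$ to the exponent. As $t\le t_*$, we obtain
$$q_t(x)\ge\beta^{-C}e^{-\beta\mathcal F(\varphi)},\qquad\mathcal F(\varphi)=\int_0^t\big(\tfrac12\dot\varphi^2+W(\varphi)\big)ds .$$

Take $\varphi(s)=u(s)+(x-u(t))(s-t+1)_+$. We have
$$\mathcal F(u)=C_W/2-U(u(t))\le C_W/2-ce^{-2\omega t}.$$
For $x\in[u(t),u(t)+1/\beta]$ we have $\mathcal F(\varphi)\le\mathcal F(u)+C/\beta$. Integrating $q_t$ over this interval gives the bound for the free $g$. Doing the same for $q_{t/2}^2$ gives the bound for $h$. For $x=1$ we have $\mathcal F(\varphi)\le C_W/2+Ce^{-2\omega t}$, which gives the pinned bound.

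**(d)** Extend $\tilde q(t,y)=q_t(1+y/\sqrt\beta)$ by zero to $t\le0$. On $\mathbb R\times(-2,2)$ it is a nonnegative solution of a heat equation whose potential is bounded uniformly in $\beta$. The parabolic Harnack inequality [AS] gives $\tilde q(t,0)\le C\inf_{|y|\le1}\tilde q(t+1,y)$. By (2.1),
$$q_t(1)\le C\beta^{1/4}\langle q_{t+1},\phi_0\rangle\le Cv_0\alpha_0e^{-\gamma t}.\qquad∎$$

## 4. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** It remains to prove (1.2) and (1.3).

*The factorization.* On $\{N\ge1\}$, cut the path at its first and last zero. By the strong Markov property and time reversal, the two end pieces have weights $B(t_0)\,dt_0$ and $B(t_m)\,dt_m$. The middle piece is a weighted bridge from $0$ to $0$ of duration $s=\ell-t_0-t_m$. Change variables from $t_m$ to $s$ and apply (3.1).

Now split the Poisson process of excursions at the long ones. By independence over disjoint intervals of local time,
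$$Z\mu(N=m,L\in dt,S\in ds)=B(t_0)\,\nu(t_1)\cdots\nu(t_{m-1})\,B(t_m)\prod_{i=0}^{m-1}dt_i\prod_{i=1}^mG(ds_i),$$
where
$$G(ds)=\int_0^\infty dl\;\mathbb E_0\Big[e^{-\int_0^{\tau_l}(\beta W(X_t)-E_0)dt};\ \text{no long excursion before }\tau_l,\ \tau_l\in ds\Big].$$
Set $Q=(2\alpha_0^2/\gamma)G$. Then (3.3) and (2.3) give exactly (1.2).

*The Laplace transform of $G$.* The exponential formula for Poisson processes gives
$$\int e^{zs}G(ds)=\int_0^\infty e^{-l\Psi_T(z)}dl,\qquad\Psi_T(z)=\int_0^\infty\big(\nu_0(t)-e^{zt}\nu(t)1_{t\le T}\big)dt.\tag{4.1}$$
The last integral converges at $0$ by Lemma 6(b).

Apply this first with $T=\infty$ and $z<0$. In that case $G$ has density $e^{-s(H-E_0)}(0,0)$, so the left side is finite and at least $\psi_0(0)^2/|z|$. Thus $0<\Psi_\infty(z)\le|z|/\psi_0(0)^2$. Letting $z\uparrow0$ yields
$$\int_0^\infty(\nu_0-\nu)\,dt=0.\tag{4.2}$$

*The splitting.* By (4.2), $\int_{T_0}^\infty\nu=\Psi_{T_0}(0)$. By Lemma 6(a), the left side is $2\alpha_0^2e^{-\gamma T_0}/\gamma+o(1)$. On the right side substitute $t=s/\beta$. By (3.2), $(\nu/\nu_0)(s/\beta)\to e^{-W(0)s}$. Lemma 6(b) and dominated convergence give
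$$\Psi_{T_0}(0)\to\int_0^\infty\frac{1-e^{-W(0)s}}{\sqrt{2\pi s^3}}\,ds=\sqrt{2W(0)} .$$
Since $\gamma\to0$, we conclude that $2\alpha_0^2/\gamma\to\sqrt{2W(0)}$. Together with (2.5), this proves (1.1).

*The measure $Q$.* By (4.1) and (4.2), whenever the right side below is positive,
$$\Big(\int e^{zs}Q(ds)\Big)^{-1}=\gamma\int_T^\infty e^{-\gamma t}h(t)\,dt-\frac\gamma{2\alpha_0^2}\int_0^T(e^{zt}-1)\nu(t)\,dt.\tag{4.3}$$
By Lemma 6(a), the first term is $e^{-\gamma T}+O(\gamma t_*e^{\beta C_W/4})$, which tends to $1$.

Let $0\le z\le z_\beta$, and note that $z_\beta=o(\beta)$. In the second term, the interval $(0,T_0]$ contributes at most
$$C\int_0^\infty zt\,(\beta t^3)^{-1/2}e^{-c\beta t}dt\le Cz/\beta\to0 .$$
The interval $[T_0,T]$ contributes at most $C\gamma Te^{\beta C_W/2}\to0$. This proves (1.3). ∎

**Proof of Theorem 4.** For $T=t_*$, (4.3) and Lemma 6(a) give $\int Q(ds)\ge1-C\gamma$. By (1.3), $Q((4T,\infty))\le2e^{-\beta C_W}$. Hence $Q((0,4T])\ge1-C\gamma$.

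First let $\mathcal I=[0,\ell]$. Consider the law of the left endpoints of the walls, restricted to the event that all $S_i\le4T$. Compare it with the Poisson process of rate $\gamma$, whose density on ordered $m$-tuples is $\gamma^me^{-\gamma\ell}$.

Let $\mathcal A$ be the set of configurations in which all spacings, including those to $0$ and $\ell$, exceed $5T$. We have $h\ge1$, and $g=1+o(1)$ on $[T,\infty)$. So by (1.2) and (2.3), the relative density is at least
$$(1-o(1))\,1_{\mathcal A}\,(1-C\gamma)^m,$$
uniformly in $m\ge0$. Its Poisson expectation is at least $1-o(1)-C\gamma T(1+\gamma\ell)$, which tends to $1$.

Thus all $S_i\le4T$ with probability tending to one, and the total variation distance between the two point processes tends to zero. Assigning independent uniform signs to the intervals turns one process into $\sigma$, and the other into the stationary chain with flip rate $\gamma/2$.

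Now let $\mathcal I\subset[\beta,\ell-\beta]$, and let $[s,s']$ be its $7T$-neighbourhood. Put $\mathsf v_t=e^{-t(H-E_0)}\mathsf v$. Relative to the stationary ground-state diffusion, whose marginal is $\psi_0^2\,dx$, the law of $X|_{[s,s']}$ has density
$$\frac{\mathsf v_s(X_s)\,\mathsf v_{\ell-s'}(X_{s'})}{Z\,\psi_0(X_s)\,\psi_0(X_{s'})}.$$
The Neumann versions of the estimates in Section 2 show that $\|Z^{-1/2}\mathsf v_t-\psi_0\|_{L^2}\to0$ when $t\to\infty$. By Cauchy–Schwarz, the density tends to $1$ in $L^1$.

So the law of $X|_{[s,s']}$ is within $o(1)$ in total variation of the corresponding law in a system of length $|\mathcal I|+2\beta$. The restriction $X|_{[s,s']}$ determines whether all walls meeting $\mathcal I$ have width at most $4T$. On that event it also determines $\sigma|_{\mathcal I}$. The first case, applied to the smaller system, finishes the proof. ∎

## 5. From paths to profiles

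In this section $1\ll\ell\ll\bar\ell$, and $\rho\le1$ is admissible. Set
$$T=\min\big(\log^2\beta,\ (\ell\rho^p)^{1/2}\big),\qquad\eta=\sup_{t\ge T}\max(g(t),h(t)),\qquad\Sigma=\sum_iS_i .$$
Let $M$ be the number of long domains. Since $T\to\infty$, Lemma 6(a) gives
$$\eta=e^{o(\beta)},\qquad\gamma\ell\,\eta^j\to0\quad\text{for each fixed }j.\tag{5.1}$$
The second claim is clear when $\ell\le\beta^p$. Otherwise $\ell\rho^p\ge\beta^{p/2}$, so $T=\log^2\beta$ and $\eta\le C$.

Integrate (1.2), using the length constraint to eliminate one long domain. Each long domain contributes a factor at most $\eta$, and each remaining long length ranges over at most $[0,\ell]$. By (1.3), each wall contributes at most $2\gamma$, even with the extra weight $e^{z_\beta s}$. A short boundary domain together with its wall contributes at most $2\gamma\int_0^Tg\le e^{-\beta C_W/3}$, by Lemma 6. Therefore, uniformly in $j\ge1$,
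$$\mu\big(e^{z_\beta\Sigma};M=j\big)\le C\eta^j(2\gamma\ell)^{j-1},\qquad\mu(M=j,\,N\ge j)\le Ce^{-\beta C_W/3}\eta^j(2\gamma\ell)^{j-1}.\tag{5.2}$$

Call an event *negligible* if $\beta^{-1}\log$ of its $\mu$-probability tends to $-\infty$. Let $D(x)=\big||x|-1\big|$ and
$$\mathcal G_\delta=\big\{\|D(X)\|_p\le\delta\rho,\ \ \Sigma+2T\le\ell(\delta\rho)^p\big\}.$$
The complement of the long domains has length at most $\Sigma+2T$. So on $\mathcal G_\delta$,
$$\|X-m\|_p\le3\delta\rho\quad\text{for every profile }m\text{ equal to }\operatorname{sign}X\text{ on the long domains.}\tag{5.3}$$

**Lemma 7.** *For each fixed $\delta>0$, the complement of $\mathcal G_\delta$ is negligible.*

*Proof. Step 1: widths.* If $M=0$, then $N=1$. By Lemma 6(a) and (b),
$$\mu(e^{z_\beta\Sigma};M=0)\le C\gamma\sup_{t\le2T}(g*g)(t)\le C\beta .$$
Together with (5.1) and (5.2), this gives $\mu(e^{z_\beta\Sigma})\le e^{o(\beta)}$. Since $\ell\rho^p/T\to\infty$, Chebyshev's inequality shows that the second condition in $\mathcal G_\delta$ fails only on a negligible event.

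*Step 2: large values.* For Brownian motion and $R\ge4$,
$$\mathbb E_x\Big[e^{-\frac\beta2\int_0^1W(X_t)dt};\ \sup_{[0,1]}|X|\ge R\Big]\le Ce^{-c\beta\max(R,|x|)^2}.\tag{5.4}$$
Indeed, with $R'=\max(R,|x|)$, either the path oscillates by at least $R'/2$, or $|X|\ge R'/2$ throughout.

This estimate and domination by the heat kernel give $\|e^{-\tilde H}\mathsf v\|_{L^2}\le\beta^C$, for every $\tilde H=H-\beta V$ with $0\le V\le W/2$. Taking $V=0$ and using the $L^2\to L^\infty$ bound for the heat semigroup, we get $\|\mathsf v_t\|_{L^\infty}\le\beta^C$ for all $t\ge1$.

Apply the Markov property and (5.4) on each interval $[j,j+1]$ with integer $0\le j\le\ell/2$. Use time reversal for the other half of $[0,\ell]$. Since $Z\ge\beta^{-C}$,
$$\mu(\sup|X|\ge R)\le\beta^C\ell\,e^{-c\beta R^2},\tag{5.5}$$
with $c$ independent of $R$.

*Step 3: moderate values.* Take $V=c_0\min(D^2,D^{\bar p})$, with $c_0>0$ so small that $V\le W/2$. Let $\tilde\psi$ be the normalized ground state of $\tilde H=H-\beta V$, with energy $\tilde E\in[0,E_0]$. For $\chi=\exp\min(\sqrt\beta D,j)$, Agmon's integration by parts gives
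$$\int\big(\beta(W-V)-\tilde E\big)\chi^2\tilde\psi^2\le\frac1{2\beta}\int\chi'^2\tilde\psi^2\le\frac12\int\chi^2\tilde\psi^2 .$$
Since $W-V\ge cD^2$, letting $j\to\infty$ yields $\int e^{2\sqrt\beta D}\tilde\psi^2\le C$. Using $\tilde\psi$ as a trial function for $H$, we find
$$E_0-\tilde E\le\beta\int V\tilde\psi^2\le C\beta^{1-\bar p/2}.$$
Consequently
$$\mu\big(e^{\beta\int_0^\ell V(X_t)dt}\big)\le Z^{-1}\|e^{-\tilde H}\mathsf v\|_{L^2}^2\,e^{E_0\ell-\tilde E(\ell-2)}\le\beta^C\exp\big(C\ell\beta^{1-\bar p/2}\big).$$
For each $\epsilon>0$ we therefore have
$$\mu\Big(\int_0^\ell V(X_t)\,dt>\epsilon\ell\rho^{\bar p}\Big)\le\beta^C\exp\Big(-\beta\ell\rho^{\bar p}\big[\epsilon-C(\beta\rho^2)^{-\bar p/2}\big]\Big).$$
By admissibility this event is negligible.

On $\{\sup|X|<R\}$ we have $D^{\bar p}\le c_0^{-1}R^{\bar p}V$. Since $\|\cdot\|_p\le\|\cdot\|_{\bar p}$ and $\ell\le e^{\beta C_W}$, (5.5) gives
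$$\limsup\beta^{-1}\log\mu(\|D(X)\|_p>\delta\rho)\le C_W-cR^2 .$$
Let $R\to\infty$. ∎

## 6. Proofs of Theorems 1 and 2

### 6.1 Normalization

Write $\mathcal L$ for any quantity of the form $\beta^{-C}\exp(-C\beta e^{-c\ell})$; thus $\mathcal L=e^{-o(\beta)}$. By Lemma 6(c) and (1.3), for fixed $\epsilon>0$,
$$g(t)\ge\mathcal L\quad(t\ge\epsilon\ell),\qquad h\ge1,\qquad Q((0,1])\to1.\tag{6.1}$$

In the free case let $\mathcal B$ be the whole path space, and put $c_\sharp=1$. In the pinned case let $\mathcal B=\{X_0=a,X_\ell=b\}$, and put $c_\sharp=\frac12$. Then $\mu^\sharp=\mu(\cdot\mid\mathcal B)$.

In the pinned case, Lemma 6(d), (1.2) and (5.1) give
$$\mu(N\ge j)\le C\eta^{j-1}(2\gamma\ell)^j\qquad(j\ge1),\tag{6.2}$$
and independence of the signs gives
$$\mu(\mathcal B)=\tfrac14\mu(N\ge1)+\tfrac12\,1_{a=b}\,\mu(N=0).$$
Here $\mu(N=0)\to1$ and $\mu(N\ge2)=o(\gamma\ell)$. By (6.1), $\mu(N=1)\ge\mathcal L\gamma\ell$. If $\ell\gg\log\beta$, then $\mu(N=1)\sim\gamma\ell$, because $g\le C$ everywhere and $g\to1$ uniformly on $[t_*,\infty)$.

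In all cases, therefore,
$$\mathcal L(\gamma\ell)^{n_0}\le\mu(\mathcal B)\le C(\gamma\ell)^{n_0},\qquad\mu(\mathcal B)\sim c_\sharp(\ell/\bar\ell)^{n_0}\ \text{ if }\ell\gg\log\beta.\tag{6.3}$$

### 6.2 Proof of Theorem 1

Use Section 5 with $\rho=1$, and note that $\beta^{-1}\log(\gamma\ell)\to\alpha-C_W$. Each set $\{J\le j\}$ is a finite union of continuous images of closed simplices of jump positions. It is therefore compact, and the rate function is good.

*Upper bound.* Let $\mathcal C$ be closed and disjoint from $\{J\le j-1\}$, where $j>n_0$. The distance between these two sets exceeds $3\delta$ for some $\delta>0$. Suppose $X\in\mathcal C\cap\mathcal B\cap\mathcal G_\delta$.

In the free case, (5.3) forces $M\ge j+1$. In the pinned case it forces $N\ge j$, because $J(\sigma)\le N$. By (5.1), (5.2), (6.2) and Lemma 7,
$$\mu(\mathcal C\cap\mathcal B)\le e^{o(\beta)}(\gamma\ell)^j .$$
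Divide by $\mu(\mathcal B)$ and use (6.3). Take $j=\inf_{\mathcal C}J$, or let $j\to\infty$ if this infimum is infinite. If the infimum equals $n_0$, there is nothing to prove.

*Lower bound.* Let $\mathcal O$ be open and contain a profile $m$ with $J(m)=n$. In the pinned case we may insert short intervals at the ends, and so assume $m(0+)=a$ and $m(1-)=b$. Then $m$ has exactly $n$ jumps. Let $l_0,\dots,l_n$ be the lengths of its intervals of constancy in $(0,1)$.

Consider the event that $N=n$, all $S_i\le1$, $|L_i-l_i\ell|\le\epsilon\ell$ for $i<n$, and the principal domains have the signs of $m$. By (1.2) and (6.1), or by (2.3) if $n=0$, its probability is at least $e^{-o(\beta)}(\gamma\ell)^n$. For small $\epsilon$ and $\delta$, its intersection with $\mathcal G_\delta$ lies in $\mathcal O\cap\mathcal B$, by (5.3). Lemma 7 and (6.3) finish the proof. ∎

### 6.3 Proof of Theorem 2

Use Section 5 with $\rho=\min(\rho_1,\rho_2)$. Fix $\delta\in(0,\frac15)$ and put
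$$r_\pm=(1\pm5\delta)^pr,\qquad P_\pm=\mu\big(N=n,\ \min_iL_i\ge r_\pm\big).$$
Note that $T\ll r\ll\ell$.

*Reduction to the walls.* Let $m\in\mathcal M_n$ have intervals of constancy of lengths $y_0,\dots,y_n$ in $[0,\ell]$. Then
$$\operatorname{dist}_p(m,\mathcal M_{n-1})=2\big(\min_iy_i/\ell\big)^{1/p}.\tag{6.4}$$
For the upper bound, flip the shortest interval. For the lower bound, a profile with at most $n-1$ jumps must equal $-m$ on one whole interval of constancy; otherwise it would change sign $n$ times.

Work on $\mathcal G_\delta$. If $M\le n$, then (5.3) shows that $X\notin\mathcal E_n$. By (5.1) and (5.2), the events $\{M\ge n+2\}$ and $\{M=n+1,\,N>n\}$ have probability $o((\gamma\ell)^n)$. The remaining case is $M=n+1$, $N=n$.

In that case, if the signs of the principal domains do not alternate, (5.3) again shows that $X\notin\mathcal E_n$. If they alternate, then $\sigma\in\mathcal M_n$ and $\|X-\sigma\|_p<\rho_2$. The intervals of constancy of $\sigma$ have lengths between $L_i$ and $L_i+\Sigma$. So (5.3) and (6.4) give
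$$\Big|\operatorname{dist}_p(X,\mathcal M_{n-1})-2\big(\min_iL_i/\ell\big)^{1/p}\Big|\le5\delta\rho_1 .$$
Thus $\min L_i\ge r_+$ implies $X\in\mathcal E_n$, and $X\in\mathcal E_n$ implies $\min L_i\ge r_-$.

Given $|X|$ with $N=n$, the probability that the signs alternate and $\mathcal B$ holds is $c_\sharp2^{-n}$. In the pinned case this uses $n\equiv n_0\pmod2$. By Lemma 7,
$$c_\sharp2^{-n}P_+-o\big((\gamma\ell)^n\big)\le\mu(\mathcal E_n\cap\mathcal B)\le c_\sharp2^{-n}P_-+o\big((\gamma\ell)^n\big).\tag{6.5}$$

*Proof of (i).* Choose $\delta$ so small that $(1-5\delta)^p\vartheta>\vartheta_n$. By (1.4), every factor $g$ or $h$ in (1.2) is then $1+o(1)$, uniformly on $\{\min t_i\ge r_-\}$. For $n=1$ no factor $h$ occurs, which is why $\vartheta_1=\frac12$.

The volume of the allowed lengths is at most $\ell^n/n!$. When all $s_i\le1$, it is at least $(\ell-n-(n+1)r_+)^n/n!$. Hence $P_\pm\sim(\gamma\ell)^n/n!$. Since $\ell\gg r\ge c\log\beta$, (6.3) and (6.5) give $\mathcal R_n\to1$.

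*Proof of (ii).* Choose $\delta$ so small that $(1+5\delta)^p\vartheta<\vartheta_n$, and put
$$w_\pm=\beta e^{-\omega r_\pm/\vartheta_n}=\beta^{\,1-(1\pm5\delta)^p\vartheta/\vartheta_n+o(1)} .$$
Lemma 6(a) gives $P_-\le C(\gamma\ell)^ne^{Cw_-}$.

For a lower bound, restrict (1.2) to $s_i\le1$ for all $i$, and confine one length to $[r_+,r_++1]$. This length is $t_0$ if $n=1$, and $t_1$ if $n\ge2$. Confine the other lengths $t_i$ with $i<n$ to $[\ell/(2n),\ell/n]$. Then $t_n\ge\ell/(2n)$ as well. Lemma 6(c) and (6.1) give
$$P_+\ge(\gamma\ell)^n\,\ell^{-1}\mathcal L\,e^{cw_+}.$$

Here $\ell=r(2/\rho_1)^p\le\beta^C$. Moreover $|\log\mathcal L|=o(w_+)$, because $r=o(\ell)$ and $w_+$ exceeds a positive power of $\beta$. So (6.3) and (6.5) yield
$$cw_+\le\log\mathcal R_n\le Cw_- .$$
Letting $\delta\to0$ proves (ii). ∎

**Remark (no interfaces).** The case $n=0$ of (B) has no threshold. If $n_0=0$ and $\rho_2$ is admissible, then (2.3), (5.3) and Lemma 7 give $\mu^\sharp(\operatorname{dist}_p(X,\mathcal M_0)<\rho_2)\to1$.

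**Remark (admissibility).** For $p\ge2$, the condition $\ell\rho_1^{\bar p}\to\infty$ just says that $r\to\infty$. For $p<2$ it is an extra condition, and it cannot be omitted. Suppose that $\beta\rho_1^2\to\infty$, that $\ell\rho_1^2\to0$, and that $\rho_2$ is admissible. The tube $\{\sup_t|X_t-1-2\rho_1|\le\beta^{-1/2}\}$ is then contained in $\mathcal E_n$, and $W\le C\rho_1^2$ on it. Its $\mu^{\rm f}$-probability is therefore at least $\beta^{-C}e^{-C\ell-C\beta\ell\rho_1^2}=e^{-o(\beta)}$. Since $\ell=o(\beta)$ here, this is far larger than $(\ell/\bar\ell)^n$.
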